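\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Exm}[thm]{Example}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kr}[1]{\left(\frac{D}{#1}\right)}

\begin{document}
\title{Product formulas for singular values by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the Fricke group $\Gamma_0(p)^*$ of prime level has genus zero.
C.~H.~Kim expanded the class polynomials of its Hauptmodul, and their twists by
genus characters, into infinite products whose exponents are coefficients of
modular forms of weight $1/2$. We give one short proof of both expansions and of
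the accompanying trace formula. We use the Schwartz function of Kudla and
Millson, but no theorem on theta lifts, Poincar\'e series or Hecke operators.
Plancherel's formula shows that the genus character is its own Fourier transform,
and each factor of the product comes from a single residue.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime and let $\Gamma_0(p)^*$ be the extension of $\Gamma_0(p)$ by
$W_p=\frac1{\sqrt p}\left(\begin{smallmatrix}0&-1\\p&0\end{smallmatrix}\right)$.
For $\Delta>0$ and $\beta^2\equiv-\Delta \pmod{4p}$, write
$\mathcal Q_{\Delta,p,\beta}$ for the set of positive definite binary quadratic
forms $Q=[pa,b,c]$ of discriminant $-\Delta$ with $a,b,c\in\Z$ and
$b\equiv\beta\pmod{2p}$. Such a form has a root $\alpha_Q$ in the upper half plane
$\h$, and its stabilizer in $\Gamma_0(p)/\{\pm1\}$ has finite order $w_Q$.
We put $e(x)=\exp(2\pi ix)$ and $q=e(\tau)$ for $\tau\in\h$.

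Let $\mathfrak S$ be the set of primes $p$ such that $\Gamma_0(p)^*$ has genus zero.
For $p\in\mathfrak S$ there is a Hauptmodul $j_p^*=q^{-1}+O(q)$. Moreover, if $d>0$
and $-d$ is a square modulo $4p$, the space $M^!_{1/2}(p)$ of \S2.1 contains a unique form
$$ f_{d,p}=q^{-d}+\sum_{n>0}A(n,d)q^n $$
(see \cite{Kim} \S1; our proof applies to any element of $M^!_{1/2}(p)$ of this shape).
Set $A^*(n,d)=2^{s(n,p)}A(n,d)$, where $s(n,p)$ is $1$ if $p\mid n$ and $0$ otherwise.

Let $D\ge1$ be a fundamental discriminant which is a square modulo $4p$ and is prime
to $d$. We allow $D=1$. A form $Q$ of discriminant $-dD$ represents integers $k$ prime
to $D$, and its genus character is $\chi(Q)=\kr{k}$. Put
$P_D(q)=\prod_{k\bmod D}(1-e(k/D)q)^{\kr{k}}$, so that $P_1(q)=1-q$.
Our subject is the identity
\begin{equation}\label{PRODUCT}
\prod_{Q\in\mathcal Q_{dD,p,\beta}/\Gamma_0(p)}
\bigl(j_p^*(\tau)-j_p^*(\alpha_Q)\bigr)^{\chi(Q)/w_Q}
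=q^{-h}\prod_{u=1}^\infty P_D(q^u)^{A^*(u^2D,d)},
\end{equation}
in which $h=\sum_Q 1/w_Q$ if $D=1$ and $h=0$ if $D>1$.

In level one the identity is due to Borcherds \cite{B95} for $D=1$ and to Zagier
\cite{Zagier} for $D>1$. Kim \cite{Kim} gave it for all $p\in\mathfrak S$. For $D=1$
he deduced it from Borcherds' regularized theta lift (\cite{B98} Theorem 13.3), and
concluded that the traces of $j_p^*$ are the coefficients of a Jacobi form
(\cite{Kim} Corollary 3.6). For $D>1$ and $-d$ fundamental (\cite{Kim} Theorem 4.4) he
combined an analogue of Zagier's twisted trace formula with Hecke operators and a
replication formula.

Several other approaches are now available. Bruinier and Ono \cite{B-O} constructed
twisted products in every level by twisting the regularized lift. Trace formulas can be
obtained from Poincar\'e series, by analytic continuation and identities between
Kloosterman and Sali\'e sums \cite{Duke,M-P,K-K}. Bruinier and Funke \cite{B-F} obtained
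them by integrating a modular function against the theta series of Kudla and Millson
\cite{K-M}. They evaluate the integral orbit by orbit, with separate calculations for CM
points, closed geodesics, infinite geodesics and isotropic vectors. Alfes and Ehlen
\cite{A-E} reduced the twisted case to that theorem on a smaller congruence subgroup; see
also \cite{Choi}. In both \cite{B-O} and \cite{A-E} the modularity of the twisted kernel
rests on an identity of exponential sums due to Skoruppa \cite{Sk}.

In this article we prove (\ref{PRODUCT}) for $D=1$ and $D>1$ at once, without assuming
$-d$ fundamental (Theorem \ref{main}), and we recover Kim's trace formula on the way
(Corollary \ref{TRACE}). None of the theorems just mentioned is used. The tools are
Poisson summation, the theorems of Stokes and Cauchy, the quadratic Gauss sum and the
decomposition of primes in a quadratic field.

The closest earlier proof is that of \cite{B-F,A-E}. We take the same theta integral,
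written as a Jacobi form in the manner of \cite{Sk}. The primitive of its integrand is the
derivative of Kudla's Green function \cite{Kudla}, and the decay estimate is Funke's
\cite{Funke}. Alfes-Neumann and Schwagenscheidt \cite{AN-S} applied Stokes' theorem to a
whole Fourier coefficient at a time, as we do. They treated the untwisted case for
functions vanishing at the cusp, which then contributes nothing.

The saving comes from two steps that we have not found in the literature. In \S3 we define
the genus character through the full orthogonal group of a lattice of rank four. One Gauss
sum and Plancherel's formula then replace Skoruppa's identity, and even $D$ and $p\mid D$
need no separate treatment. (Genus characters in rank four occur in \cite{B-Y}, and related
self-dual functions in \cite{M-S}.) In \S4 one shift of contour shows that near the cusp
the summed primitive is the logarithmic derivative of $P_D$. This replaces the calculations
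for geodesics and isotropic vectors, and no special functions appear.

\section{Preliminaries}

Until the last step of \S4, $p$ may be any prime. We often use that
$\mu^2\equiv l^2\pmod{4p}$ holds exactly when $\mu\equiv\pm l\pmod{2p}$. The theta series
$\theta_\mu(\tau,w)=\sum_{k\equiv\mu\,(2p)}q^{k^2/4p}\zeta^k$, where $\zeta=e(w)$, satisfy
the classical formula (\cite{E-Z} \S5)
\begin{equation}\label{theta}
\theta_\mu(-1/\tau,w/\tau)=\sqrt{\tau/2pi}\;e(pw^2/\tau)
\sum_{l\bmod 2p}e(-\mu l/2p)\,\theta_l(\tau,w).
\end{equation}
The two lemmas of this section are in \cite{Kim} \S3. We include proofs, which are
shortened versions of those given there.

\subsection{Modular forms of weight $1/2$}
The space $M^!_{1/2}(p)$ consists of the holomorphic functions $f=\sum c(n)q^n$ on $\h$
which transform under $\Gamma_0(4p)$ like $\theta=\sum_{k\in\Z}q^{k^2}$, are meromorphic
at the cusps, and have $c(n)=0$ unless $n$ is a square modulo $4p$. For such $f$ put
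$$ f_\mu=\sum_{n\equiv\mu^2\,(4p)}2^{s(n,p)-1}c(n)q^{n/4p},\qquad
\tilde f_\mu(\tau)=(\tau/i)^{-1/2}f_\mu(-1/\tau). $$
Then $f_\mu=f_{-\mu}$ and $\sum_{\mu\bmod 2p}f_\mu(\tau)=f(\tau/4p)$.

\begin{lem}\label{vector}
We have $\tilde f_\mu=(2p)^{-1/2}\sum_{l\bmod 2p}e(-\mu l/2p)f_l$.
\end{lem}
\begin{proof}
For $f=\theta$ we have $f_\mu=\theta_\mu(\tau,0)$. In this case the formula holds by
(\ref{theta}), and $f_0,\dots,f_p$ are linearly independent. So it suffices to express each
$\tilde f_\mu$ as a linear combination of the $f_l$ with constant coefficients independent of $f$.

If $jk\equiv-1\pmod{4p}$, the matrix
$\left(\begin{smallmatrix}j&-(jk+1)/4p\\4p&-k\end{smallmatrix}\right)\in\Gamma_0(4p)$
sends $(\tau+k)/4p$ to $(j-1/\tau)/4p$. Hence, with a constant $\varepsilon_j$ independent of $f$,
\begin{equation}\label{system}
\sum_{\mu\bmod 2p}e(j\mu^2/4p)\tilde f_\mu=\varepsilon_j\sum_{\mu\bmod 2p}e(k\mu^2/4p)f_\mu .
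\end{equation}
Let $p$ be odd. The functions $j\mapsto e(j\mu^2/4p)$, $0\le\mu\le p$, are the products of
two additive characters modulo $4$ with $(p+1)/2$ additive characters modulo $p$. The former
are independent on $(\Z/4\Z)^\times$. The latter are independent on $(\Z/p\Z)^\times$, since
a nonzero function supported at $0$ involves all $p$ characters. Thus (\ref{system}) can be
solved for $\tilde f_0,\dots,\tilde f_p$.

For $p=2$, the cases $j=1,5$ give $\tilde f_0-\tilde f_2$ and $\tilde f_1$, and comparison
with $\theta$ shows that $2\tilde f_1=f_0-f_2$. So $(f_0+f_2)(\tau)=2\tilde f_1(\tau\pm1)$.
Use the lower sign at $-1/\tau$ and the upper sign at $\tau$. Since
$f_1(\frac{\tau}{\tau+1})=e(1/8)f_1(\frac{-1}{\tau+1})$, we find that $\tilde f_0+\tilde f_2$
is a multiple of $f_0+f_2$ by a constant independent of $f$.
\end{proof}

\subsection{Jacobi forms}
As $p$ is prime, a nearly holomorphic Jacobi form of weight $2$ and index $p$ is the same as
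a holomorphic function
$\phi=\sum_{n,\mu\in\Z}B(4pn-\mu^2)q^n\zeta^\mu$ on $\h\times\mathbb C$, with $B(d)=0$ for
$d\ll0$, such that
\begin{equation}\label{Jacobi}
\phi(-1/\tau,w/\tau)=\tau^2e(pw^2/\tau)\,\phi(\tau,w)
\end{equation}
(see \cite{E-Z} Theorem 2.2). We write $J^!_{2,p}$ for the space of these functions, and set
$B(d)=0$ if $-d$ is not a square modulo $4p$.

\begin{lem}\label{duality}
For $f\in M^!_{1/2}(p)$ and $\phi\in J^!_{2,p}$ we have $\sum_{n\in\Z}c(n)B(-n)=0$.
\end{lem}
\begin{proof}
Write $\phi=\sum_{\mu\bmod 2p}h_\mu\theta_\mu$ with
$h_\mu=\sum_{d\equiv-\mu^2\,(4p)}B(d)q^{d/4p}$. The sum in question is the constant term of
the periodic function $U=\sum_\mu h_\mu f_\mu$. Comparing coefficients of $\theta_l$ in
(\ref{Jacobi}) gives
$\sqrt{\tau/2pi}\,\sum_\mu e(-\mu l/2p)h_\mu(-1/\tau)=\tau^2h_l(\tau)$.
By Lemma \ref{vector}, $U\dd\tau$ is therefore invariant under $\tau\mapsto-1/\tau$. The
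constant term is the integral of $U\dd\tau$ along the unit circle from $e(1/3)$ to $e(1/6)$.
It vanishes because $\tau\mapsto-1/\tau$ reverses this arc.
\end{proof}

We keep the following conventions from now on.
\begin{itemize}
\item $D\ge1$ is a fundamental discriminant and $D\equiv r^2\pmod{4p}$, with $r=1$ if $D=1$.
\item $\kr{\cdot}$ is the associated even primitive character modulo $D$. In particular
$\kr{0}$ is $1$ for $D=1$ and $0$ for $D>1$.
\item $\hat g(\xi)=\int_\R g(\sigma)e(-\sigma\xi)\,\dd\sigma$ for a Schwartz function $g$ on $\R$.
\end{itemize}
Gauss's formula and its immediate consequence for $P_D$ read
\begin{equation}\label{Gauss}
\sum_{a\bmod D}\kr{a}e(ak/D)=\sqrt D\kr{k},\qquad
\log P_D(q)=-\sqrt D\sum_{k\ge1}\kr{k}\frac{q^k}{k}.
\end{equation}

\section{Genus characters}

Let $L$ be the lattice of all pairs $X=(Q,\mu)$ with $Q=[pa,b,c]$, where $a,b,c,\mu\in\Z$ and
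$b\equiv r\mu\pmod{2p}$. Here $Q$ need not be definite. We equip $L$ with the quadratic form
$$ \n(X)=\frac{\mu^2}{4p}-\frac{b^2-4pac}{4pD} $$
and the bilinear form $(X,Y)=\n(X+Y)-\n(X)-\n(Y)$. Let $G$ be the group of all automorphisms
of $L$ preserving $\n$. The group $\Gamma_0(p)$ preserves $b$ modulo $2p$, and
$Q\circ W_p=[pc,-b,a]$. So $\Gamma_0(p)^*$ acts on $L$ by elements of $G$, namely
\begin{equation}\label{action}
(Q,\mu)\mapsto(\pm Q\circ\gamma,\mu),\qquad
\text{with the sign $+$ exactly when }\gamma\in\Gamma_0(p).
\end{equation}
For a Schwartz function $\Phi$ on $L\otimes\R$ put
$\hat\Phi(Y)=\int\Phi(X)e(-(X,Y))\,\dd X$, the measure being self-dual.

\begin{prop}\label{genus}
There is a $G$-invariant function $\chi:L\to\{0,\pm1\}$ which vanishes unless $\n(X)\in\Z$,
depends on $\mu$ only modulo $2p$, and has the following properties.
\par\noindent
\emph{(i)} If $\n(X)\in\Z$ and $Q$ represents an integer $k$ prime to $D$, then $\chi(X)=\kr{k}$.
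\par\noindent
\emph{(ii)} The vectors with $a=0$ and $\n(X)\in\Z$ are the $([0,Du,c],\mu)$ with $u,c\in\Z$ and
$\mu\equiv ru\pmod{2p}$. For these, $\chi(X)=\kr{c}$.
\par\noindent
\emph{(iii)} $\sum_{X\in L}\chi(X)\Phi(X)=\sum_{X\in L}\chi(X)\hat\Phi(X)$ for every Schwartz
function $\Phi$.
\end{prop}
\begin{proof}
If $D=1$, then $\n(X)=ac-\frac{b-\mu}{2p}\cdot\frac{b+\mu}2$, the lattice is even and
unimodular, and we take $\chi=1$.

Let $D>1$. The number $\nu=(b+\mu\sqrt D)/2$ runs over the ideal
$\pp=\Z p+\Z\frac{r+\sqrt D}2$ of norm $p$ in $\mathbb Q(\sqrt D)$. Writing $X=(a,\nu,c)$ and
$\nu'$ for the conjugate of $\nu$, we have
$$ L=\Z\times\pp\times\Z,\qquad D\,\n(X)=ac-\nu\nu'/p. $$
As the different is $(\sqrt D)$, the dual lattice is $L'=D\Z\times\sqrt D\,\pp\times D\Z$.
It has index $D^3$ in $L$, it is stable under $G$, and $\n$ is integral on it. We define
$$ \chi(X)=\kr{k}\quad\text{if } gX\equiv(0,0,k)\pmod{L'}\text{ for some }g\in G, $$
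and $\chi(X)=0$ if there are no such $g$ and $k$.

To see that this is well defined, suppose that $g(0,0,k)\equiv(0,0,k_1)$ modulo $L'$. If
neither $k$ nor $k_1$ is prime to $D$, both symbols vanish. By symmetry we may thus assume
$k_1$ prime to $D$. The vector $g(0,0,1)=(a,\nu,c)$ is primitive in $L$, and it satisfies
$ac=\nu\nu'/p$ and $k_1\equiv kc\pmod D$. If an inert prime $\ell$ divides $c$, then
$\nu\in\ell\pp$. So $\ell\nmid a$ by primitivity, and
$\operatorname{ord}_\ell c=\operatorname{ord}_\ell(\nu\nu'/p)$ is even. As $c$ is prime to $D$,
it follows that $\kr{c}=1$, whence $\kr{k_1}=\kr{k}$.

By construction $\chi$ is a $G$-invariant function on $L/L'$, supported where $\n(X)\in\Z$, and
\begin{equation}\label{homog}
\chi(kX)=\kr{k}\chi(X)\qquad\text{for $k$ prime to $D$.}
\end{equation}
It depends on $\mu$ only modulo $2p$ because $p\sqrt D\in\sqrt D\,\pp$.

(i) Suppose first that $k=c$. For $\xi\in\pp$ the map
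$$ (a,\nu,c)\mapsto\bigl(a+(\nu\xi'+\nu'\xi+c\xi\xi')/p,\ \nu+c\xi,\ c\bigr) $$
belongs to $G$, so we may assume $\nu\in D\pp$. Then $\n(X)\in\Z$ forces $D\mid a$, and
$X\equiv(0,0,c)$ modulo $L'$, as required. In general let $k=Q(m_1,m_2)$. If $p\mid m_2$, then
$p\mid k$ and so $p\nmid D$; in that case replace $m_2$ by $m_2+D$. Next divide $m_1$ and $m_2$
by their greatest common divisor. Neither step changes $\kr{k}$. Now $m_1,m_2$ form the second
column of a matrix in $\Gamma_0(p)$, and (\ref{action}) brings us back to the case $k=c$.

(ii) All primes dividing $D$ ramify, so $D\mid\nu\nu'/p$ is equivalent to $\nu\in\sqrt D\,\pp$.
This says that $\nu=\sqrt D\,(\mu+u\sqrt D)/2$ with $\mu\equiv ru\pmod{2p}$, and then
$X\equiv(0,0,c)$ modulo $L'$.

(iii) The lattice $L'$ has covolume $D^{3/2}$. Poisson summation over its cosets gives
$$ \sum_{X\in L}\chi(X)\Phi(X)=\sum_{Y\in L}\hat\chi(Y)\hat\Phi(Y),\qquad
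\hat\chi(Y)=D^{-3/2}\sum_{X\in L/L'}\chi(X)e((X,Y)). $$
We must show that $\hat\chi=\chi$. Let $S(a)$ be the sum of $\chi$ over the classes in $L/L'$
with first coordinate $a$ modulo $D$. By (\ref{homog}) and the primitivity of $\kr{\cdot}$, we
have $S(a)=\kr{a}S(1)$ for all $a$. The interchange of $a$ and $c$ lies in $G$. So (i) shows that
$\chi(1,\nu,c)$ is $1$ if $c\equiv\nu\nu'/p\pmod D$, and it is $0$ otherwise. Thus
$S(1)=[\pp:\sqrt D\,\pp]=D$, and (\ref{Gauss}) yields
$$ \hat\chi(0,0,k)=D^{-3/2}\sum_{a\bmod D}S(a)e(ak/D)=\kr{k}. $$
Since $\hat\chi$ is also a $G$-invariant function on $L/L'$, it agrees with $\chi$ on the support
of $\chi$. But $\sum_{L/L'}|\hat\chi|^2=\sum_{L/L'}|\chi|^2$ by Plancherel's formula. Hence
$\hat\chi$ vanishes everywhere else.
\end{proof}

\section{Twisted traces and infinite products}

For $Q=[pa,b,c]$ and $z=x+iy\in\h$ put
$$ Q(z)=paz^2+bz+c,\qquad Q_z=\frac{pa|z|^2+bx+c}{y},\qquad R_Q=\frac{|Q(z)|^2}{y^2}. $$
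Direct calculation gives $R_Q=Q_z^2+b^2-4pac$ and $\partial Q_z/\partial\bar z=Q(z)/(2iy^2)$.
With $v=\operatorname{Im}\tau$ and $\lambda=\pi v/(pD)$ we define
$$ \varphi_Q=\frac1{2\pi}(2\lambda Q_z^2-1)e^{-\lambda R_Q},\qquad
\omega_Q=\frac1{2\pi}\frac{Q_z}{Q(z)}e^{-\lambda R_Q}\,\dd z, $$
the latter only for $Q\ne0$. The two identities above show that, away from the zeros of $Q(z)$,
\begin{equation}\label{primitive}
\dd\omega_Q=-\varphi_Q\,\frac{\dd x\wedge\dd y}{y^2}.
\end{equation}
For $Q\neq0$ there is a zero $\alpha_Q\in\h$ only if $Q$ is definite. At that point
$Q'(z)=iQ_z$, so $\omega_Q-\frac{\dd z}{2\pi i(z-\alpha_Q)}$ is bounded nearby. Both $\varphi_Q$
and $\omega_Q$ are even in $Q$, and pulling back by $\gamma\in SL_2(\R)$ replaces $Q$ by
$Q\circ\gamma$.

Let $d$ be an integer of any sign with $-d\equiv\mu^2\pmod{4p}$. We set
$$ \varphi_d=\sum_Q\chi(Q,\mu)\varphi_Q,\qquad \omega_d=\sum_{Q\ne0}\chi(Q,\mu)\omega_Q, $$
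where $Q=[pa,b,c]$ runs over all forms of discriminant $-dD$ with $b\equiv r\mu\pmod{2p}$.
The terms have Gaussian decay by (\ref{majorant}) below, so away from the poles the sums converge
locally uniformly with their derivatives. They do not depend on the choice of $\mu$, since
$-1\in G$. They are invariant under $\Gamma_0(p)^*$ by (\ref{action}). Our theta series is
$$ \Theta(\tau,w;z)=\sum_{X\in L}\chi(X)\varphi_Q(z)\,q^{\n(X)}\zeta^\mu
=\sum_{n,\mu\in\Z}\varphi_{4pn-\mu^2}(z)\,q^n\zeta^\mu . $$

\begin{lem}\label{inversion}
As a function of $(\tau,w)$, the series $\Theta$ satisfies \emph{(\ref{Jacobi})}.
\end{lem}
\begin{proof}
On $L\otimes\R$ take the coordinates
$$ x_0=\frac{\mu}{\sqrt{2p}},\qquad x_1=\frac{Q_z}{\sqrt{2pD}},\qquad
x_2+ix_3=\frac{Q(z)}{y\sqrt{2pD}}. $$
Then $2\n(X)=x_0^2+x_1^2-x_2^2-x_3^2$, and $2\pi\varphi_Q\,q^{\n(X)}\zeta^\mu$ is the product of
$$ e\bigl(\tau x_0^2/2+\sqrt{2p}\,wx_0\bigr),\qquad (4\pi vx_1^2-1)\,e(\tau x_1^2/2),\qquad
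e\bigl(-\bar\tau(x_2^2+x_3^2)/2\bigr). $$
The Fourier transform of $e(\tau\sigma^2/2)$ is $(\tau/i)^{-1/2}e(-\xi^2/2\tau)$. By this formula
and its derivative in $\tau$, the transforms of the three factors are the same factors taken at
$(-1/\tau,w/\tau)$, multiplied respectively by
$$ (\tau/i)^{-1/2}e(-pw^2/\tau),\qquad (\tau/i)^{-1/2}\,\bar\tau/\tau,\qquad (i\bar\tau)^{-1}. $$
The product of these is $\tau^{-2}e(-pw^2/\tau)$. Now apply Proposition \ref{genus} (iii).
\end{proof}

Call a function of $z$ \emph{negligible} if it is $O(e^{-My})$ for every $M$ as $y\to\infty$,
uniformly in $x$.

\begin{lem}\label{cusp}
Fix $\tau$ and $w$.
\par\noindent
\emph{(i)} The sum $\sum_{n,\mu}|\varphi_{4pn-\mu^2}(z)\,q^n\zeta^\mu|$ is negligible.
\par\noindent
\emph{(ii)} If $d=-u^2D$ with an integer $u>0$, then up to a negligible multiple of $\dd z$
$$ \omega_d=\kappa(y)\,\dd z+\frac{2^{s(d,p)}}{2\pi i}\,\dd\log P_D(e(uz)). $$
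For all other $d$ the same holds without the last term. Here $\kappa$ is independent of $x$, and
$\kappa=0$ if $D>1$.
\end{lem}
\begin{proof}
We have $e^{-\lambda R_Q}|q^{\n(X)}|=\exp\bigl(-\frac{\pi v}{2p}\mu^2-\frac\lambda2(Q_z^2+R_Q)\bigr)$ and
\begin{equation}\label{majorant}
Q_z^2+R_Q=2(pay)^2+(2pax+b)^2+2(pax^2+bx+c)^2/y^2 .
\end{equation}
Summing over $c$, then $b$, then $a$, we see that the terms with $a\ne0$ contribute
$O(e^{-\epsilon y^2})$ to (i), for some $\epsilon>0$. The same is true in (ii). Indeed, there
$R_Q-Q_z^2$ is fixed, so $Q_z/Q(z)$ is uniformly bounded for $a\neq0$ and large $y$.

The terms with $a=0$ are described by Proposition \ref{genus} (ii). For them $Q_z=\sigma$ and
$Q(z)=y(\sigma+ib)$, where $\sigma=(bx+c)/y$, and $\n(X)$ does not depend on $c$. We sum over $c$
by Poisson's formula, which by (\ref{Gauss}) takes the form
\begin{equation}\label{Poisson}
\frac1y\sum_{c\in\Z}\kr{c}g\Bigl(\frac{bx+c}y\Bigr)
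=\frac1{\sqrt D}\sum_{k\in\Z}\kr{k}e(kbx/D)\,\hat g(ky/D).
\end{equation}

(i) Take $g=(2\lambda\sigma^2-1)e^{-\lambda\sigma^2}$. Then $\hat g$ is a constant multiple of
$\xi^2e^{-\pi^2\xi^2/\lambda}$, so (\ref{Poisson}) is negligible, uniformly in $b$. The remaining
factor has absolute value $\frac y{2\pi}e^{-\lambda b^2/2-\pi v\mu^2/2p}|\zeta|^\mu$, and its sum
over $b$ and $\mu$ is $O(y)$.

(ii) Terms with $a=0$ occur only if $d=-u^2D$ with an integer $u\ge0$, and we may then take
$\mu=ru$. We have $\omega_Q=g(\sigma)\,\dd z/(2\pi y)$ with
$$ g(\sigma)=\frac{\sigma}{\sigma+ib}\,e^{-\lambda(\sigma^2+b^2)}. $$
The term $k=0$ of (\ref{Poisson}) is independent of $x$ and carries the factor $\kr{0}$. So does
the term $b=c=0$, which is missing from $\omega_d$. We collect both in $\kappa$.

For $\xi\ne0$, move the path in the integral $\hat g(\xi)$ to
$\operatorname{Im}\sigma=-M\operatorname{sgn}\xi$, where $M>|b|$ is arbitrary. The only pole of $g$
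is at $-ib$, with residue $-ib$, and it is crossed exactly when $b\xi>0$. Hence
$$ \hat g(\xi)=O(e^{-2\pi M|\xi|})+
\begin{cases}-2\pi|b|\,e^{-2\pi b\xi}&\text{if }b\xi>0,\\ 0&\text{otherwise.}\end{cases} $$
This settles the case $u=0$. If $u>0$, the value $b=Du$ always occurs, and $b=-Du$ occurs exactly
when $ru\equiv-ru\pmod{2p}$, that is, when $p\mid d$. Apart from $\kappa$ and a negligible error,
each of these $2^{s(d,p)}$ values contributes
$$ -u\sqrt D\sum_{k\ge1}\kr{k}e(kuz)\,\dd z=\frac1{2\pi i}\,\dd\log P_D(e(uz)), $$
the equality following from (\ref{Gauss}).
\end{proof}

\begin{prop}\label{lift}
Let $F(z)=\sum_{m\gg-\infty}a_F(m)e(mz)$ be holomorphic on $\h$ and invariant under
$\Gamma_0(p)^*$. If $D=1$, assume that $a_F(0)=0$. Then there is a form in $J^!_{2,p}$ whose
coefficients are
\begin{align*}
B(d)&=\sum_{Q\in\mathcal Q_{dD,p,r\mu}/\Gamma_0(p)}\frac{\chi(Q,\mu)}{w_Q}F(\alpha_Q)
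&&\text{for } d>0,\ -d\equiv\mu^2\ (4p),\\
B(-u^2D)&=-2^{s(u^2D,p)}\,u\sqrt D\sum_{k\ge1}\kr{k}a_F(-uk)&&\text{for } u=1,2,\dots,
\end{align*}
and $B(d)=0$ for all other $d<0$.
\end{prop}
\begin{proof}
The curve $\mathcal Y=\Gamma_0(p)^*\backslash\h$ has a single cusp, of width one. By Lemma
\ref{cusp} (i) we may integrate term by term:
$$ \phi(\tau,w)=\int_{\mathcal Y}F\,\Theta\,\frac{\dd x\,\dd y}{y^2}
=\sum_{n,\mu}B(4pn-\mu^2)q^n\zeta^\mu,\qquad
B(d)=\int_{\mathcal Y}F\varphi_d\,\frac{\dd x\,\dd y}{y^2}. $$
The series converges absolutely, and $\phi$ satisfies (\ref{Jacobi}) by Lemma \ref{inversion}.
It remains to show that $B(d)$ has the stated value for $d\ne0$ and that $B(0)$ does not depend on
$v$. Then $\phi$ is holomorphic and lies in $J^!_{2,p}$.

For large $T$, let $\mathcal Y_T$ be the complement in $\mathcal Y$ of the neighbourhood $y>T$ of
the cusp. The form $Q=0$ contributes only if $D=1$ and $d=0$. Its contribution
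$-\frac1{2\pi}\int_{\mathcal Y_T}F\,\dd x\,\dd y/y^2$ is independent of $v$, and also of $T$ because
$a_F(0)=0$. We may therefore omit it from $\varphi_d$.

Since $F$ is holomorphic, $\dd(F\omega_d)=F\,\dd\omega_d$. Remove small discs about the poles of
$\omega_d$ and the elliptic points, apply Stokes' theorem, and let the discs shrink. A small circle
about $\alpha\in\h$ covers its image in $\mathcal Y$ as often as the order of the stabilizer of
$\alpha$ in $\Gamma_0(p)^*/\{\pm1\}$. So (\ref{primitive}) gives
\begin{equation}\label{Stokes}
\int_{\mathcal Y_T}F\varphi_d\,\frac{\dd x\,\dd y}{y^2}
=\sum_Q\frac{\chi(Q,\mu)}{|\operatorname{Stab}Q|}F(\alpha_Q)+\int_{iT}^{1+iT}F\omega_d .
\end{equation}
Here $Q$ runs over the definite forms occurring in $\omega_d$, modulo the action (\ref{action}) of
$\Gamma_0(p)^*/\{\pm1\}$, and stabilizers refer to this action.

For $d\le0$ the sum in (\ref{Stokes}) is empty. For $d>0$, the elements outside $\Gamma_0(p)$
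exchange positive and negative definite forms. Hence the orbits correspond to
$\mathcal Q_{dD,p,r\mu}/\Gamma_0(p)$, and $|\operatorname{Stab}Q|=w_Q$.

Finally let $T\to\infty$ and use Lemma \ref{cusp} (ii) in the last integral. The term $\kappa$ gives
$\kappa(T)a_F(0)=0$. The term $\dd\log P_D$, present only for $d=-u^2D<0$, gives the stated value of
$B(-u^2D)$.
\end{proof}

\begin{cor}\label{TRACE}
Let $p\in\mathfrak S$. For $d>0$ with $-d\equiv\beta^2\pmod{4p}$ put
$\mathbf t^{(p)}(d)=\sum_{Q\in\mathcal Q_{d,p,\beta}/\Gamma_0(p)}j_p^*(\alpha_Q)/w_Q$.
Extend this by $\mathbf t^{(p)}(0)=2$, $\mathbf t^{(p)}(-1)=-1$ and $\mathbf t^{(p)}(d)=0$ for
$d<-1$. Then $\sum_{n,\mu}\mathbf t^{(p)}(4pn-\mu^2)q^n\zeta^\mu$ lies in $J^!_{2,p}$.
\end{cor}
\begin{proof}
Take $D=1$ and $F=j_p^*$ in Proposition \ref{lift}. Only $B(0)$ remains to be found, and Lemma
\ref{duality} with $f=\theta$ gives $B(0)=-2B(-1)=2$.
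\end{proof}

We turn to the products. Let $p\in\mathfrak S$, and let $d>0$ be prime to $D$ with $-d$ a square
modulo $4p$. Every $\beta$ with $\beta^2\equiv-dD\pmod{4p}$ is congruent modulo $2p$ to $r\mu$ for
some $\mu$ with $\mu^2\equiv-d\pmod{4p}$. In what follows $Q$ runs over
$\mathcal Q_{dD,p,\beta}/\Gamma_0(p)$. By Proposition \ref{genus} (i), $\chi(Q,\mu)$ is the genus
character $\chi(Q)$. Lemma \ref{duality}, applied to $f_{d,p}$ and the Jacobi form of Proposition
\ref{lift}, now says that
\begin{equation}\label{traces}
\sum_Q\frac{\chi(Q)}{w_Q}F(\alpha_Q)=\sqrt D\sum_{u,k\ge1}u\kr{k}a_F(-uk)\,A^*(u^2D,d).
\end{equation}
Put $h=\sum_Q\chi(Q)/w_Q$. If $D>1$ we may take $F=1$, and we find that $h=0$.

Let $t=j_p^*$, and for $m\ge1$ let $t_m=q^{-m}+O(q)$ be the polynomial in $t$ with this expansion.
These Faber polynomials have the classical generating series
\begin{equation}\label{Faber}
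\log\bigl(q\,(t(\tau)-t(z))\bigr)=-\sum_{m\ge1}t_m(z)\frac{q^m}m .
\end{equation}
Indeed, $m$ times the coefficient of $q^m$ on the left is the residue of $q^{-m}\dd t/(t-t(z))$ at
$q=0$. This is unchanged when $q^{-m}$ is replaced by $t_m$, and it then equals $-t_m(z)$ by the
residue theorem in the $t$-plane. From (\ref{Faber}), from (\ref{traces}) with $F=t_m$, and from
(\ref{Gauss}) we obtain
\begin{align*}
\sum_Q\frac{\chi(Q)}{w_Q}\log\bigl(q\,(t(\tau)-t(\alpha_Q))\bigr)
&=-\sqrt D\sum_{u,k\ge1}A^*(u^2D,d)\kr{k}\frac{q^{uk}}k\\
&=\sum_{u\ge1}A^*(u^2D,d)\log P_D(q^u)
\end{align*}
as power series in $q$. The left side converges near $q=0$, so $A^*(u^2D,d)$ grows at most
exponentially in $u$ by M\"obius inversion. All the series thus converge absolutely for large
$\operatorname{Im}\tau$. Exponentiating, we have proved our main result.

\begin{thm}\label{main}
Let $p\in\mathfrak S$. Let $D\ge1$ be a fundamental discriminant and $d>0$ an integer prime to $D$,
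such that $D$ and $-d$ are squares modulo $4p$. Let $\beta^2\equiv-dD\pmod{4p}$. Then, for large
$\operatorname{Im}\tau$,
$$ \prod_{Q\in\mathcal Q_{dD,p,\beta}/\Gamma_0(p)}
\bigl(j_p^*(\tau)-j_p^*(\alpha_Q)\bigr)^{\chi(Q)/w_Q}
=q^{-h}\prod_{u=1}^\infty P_D(q^u)^{A^*(u^2D,d)}, $$
where $h=\sum_Q1/w_Q$ if $D=1$ and $h=0$ if $D>1$. Each factor on the left is normalized to begin
with $q^{-\chi(Q)/w_Q}$.
\end{thm}

For $D=1$ this is the product formula of \cite{Kim} \S3, for every $d$, including those divisible
by $p^2$. If $D>1$ and $-d$ is fundamental, then $-dD$ is a fundamental discriminant less than $-4$.
So all $w_Q$ equal $1$, and we obtain \cite{Kim} Theorem 4.4.

\begin{Exm}
Take $p=2$, $D=8$ and $d=7$, so that $D$ is even and divisible by $p$. We use the numerical data of
\cite{Kim} \S4. The four classes are represented by $[14,0,1]$ and $[2,0,7]$, where $\chi=1$, and by
$[6,4,3]$ and $[10,8,3]$, where $\chi=-1$. Since $A(8,7)=45056$, the theorem reads
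$$ \frac{\bigl(j_2^*(\tau)-j_2^*(\alpha_{[14,0,1]})\bigr)\bigl(j_2^*(\tau)-j_2^*(\alpha_{[2,0,7]})\bigr)}
{\bigl(j_2^*(\tau)-j_2^*(\alpha_{[6,4,3]})\bigr)\bigl(j_2^*(\tau)-j_2^*(\alpha_{[10,8,3]})\bigr)}
=\left(\frac{1-\sqrt2\,q+q^2}{1+\sqrt2\,q+q^2}\right)^{2\cdot45056}\cdots . $$
The factor $2$ in the exponent counts the two values $b=\pm8$ in the proof of Lemma \ref{cusp}.
\end{Exm}

\begin{thebibliography}{99}

\bibitem{A-E}
C. Alfes and S. Ehlen,
{\em Twisted traces of CM values of weak Maass forms},
J. Number Theory {\bf 133} (2013), 1827--1845.

\bibitem{AN-S}
C. Alfes-Neumann and M. Schwagenscheidt,
{\em Traces of reciprocal singular moduli},
arXiv:1905.07944.

\bibitem{B95}
R. E. Borcherds,
{\em Automorphic forms on $O_{s+2,2}(\R)$ and infinite products},
Invent. Math. {\bf 120} (1995), 161--213.

\bibitem{B98}
R. E. Borcherds,
{\em Automorphic forms with singularities on Grassmannians},
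Invent. Math. {\bf 132} (1998), 491--562.

\bibitem{B-F}
J. H. Bruinier and J. Funke,
{\em Traces of CM values of modular functions},
J. Reine Angew. Math. {\bf 594} (2006), 1--33.

\bibitem{B-O}
J. H. Bruinier and K. Ono,
{\em Heegner divisors, $L$-functions and harmonic weak Maass forms},
Ann. of Math. {\bf 172} (2010), 2135--2181.

\bibitem{B-Y}
J. H. Bruinier and T. Yang,
{\em Twisted Borcherds products on Hilbert modular surfaces and their CM values},
arXiv:math/0505177.

\bibitem{Choi}
D. Choi,
{\em Twisted traces of singular moduli of weakly holomorphic modular functions},
arXiv:1105.1223.

\bibitem{Duke}
W. Duke,
{\em Modular functions and the uniform distribution of CM points},
Math. Ann. {\bf 334} (2006), 241--252.

\bibitem{E-Z}
M. Eichler and D. Zagier,
{\em The Theory of Jacobi Forms},
Progress in Math. {\bf 55}, Birkh\"auser, 1985.

\bibitem{Funke}
J. Funke,
{\em Heegner divisors and nonholomorphic modular forms},
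Compositio Math. {\bf 133} (2002), 289--321.

\bibitem{K-K}
S.-Y. Kang and C. H. Kim,
{\em Arithmetic properties of traces of singular moduli on congruence subgroups},
arXiv:0904.3777.

\bibitem{Kim}
C. H. Kim,
{\em Traces of singular values and Borcherds products},
arXiv:math/0305183 (2003).

\bibitem{Kudla}
S. Kudla,
{\em Central derivatives of Eisenstein series and height pairings},
Ann. of Math. {\bf 146} (1997), 545--646.

\bibitem{K-M}
S. Kudla and J. Millson,
{\em The theta correspondence and harmonic forms I},
Math. Ann. {\bf 274} (1986), 353--378.

\bibitem{M-P}
A. Miller and A. Pixton,
{\em Arithmetic traces of non-holomorphic modular invariants},
Int. J. Number Theory {\bf 6} (2010), 69--87.

\bibitem{M-S}
M. K.-H. M\"uller and N. R. Scheithauer,
{\em The invariants of the Weil representation of $SL_2(\Z)$},
arXiv preprint (2022).

\bibitem{Sk}
N.-P. Skoruppa,
{\em Explicit formulas for the Fourier coefficients of Jacobi and elliptic modular forms},
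Invent. Math. {\bf 102} (1990), 501--520.

\bibitem{Zagier}
D. Zagier,
{\em Traces of singular moduli},
in: Motives, Polylogarithms and Hodge Theory, Part I, International Press, 2002, 211--244.

\end{thebibliography}
\end{document}
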